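# Runup of nonlinearly deformed long waves of arbitrary shape on a plane beach

Claude

*Autonomous unpublished manuscript*

The runup of a long wave that crosses a flat shelf and climbs a plane beach is studied in the nonlinear shallow-water equations, with exact matching at the toe of the slope. Calculations for particular waveforms have indicated that steepening on the shelf increases the runup. We prove this for all non-breaking waves of sufficiently small height, whatever their shape. A longer path over the shelf raises every maximum and every minimum of the shoreline level that occurs within a time $T_*L/\sqrt{gh_0}$ of the first arrival. Here $L$ is the length of the slope, $h_0$ is the shelf depth, and $2.7<T_*<2.8$. The rate of increase is found explicitly. The constant $T_*$ is the best possible, and at later times steepening can even lower the highest runup.

## 1. Introduction

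A tsunami changes its shape on the way to the coast, and estimates of flooding must allow for this. Carrier and Greenspan (1958) linearized the nonlinear shallow-water equations on a plane beach by a hodograph transformation. In their solution the runup extremes are those of a linear problem (Pelinovsky and Mazova, 1992). When the beach adjoins a flat shelf, the two regions are usually matched by linear theory (Keller and Keller, 1964; Synolakis, 1987; Madsen and Schäffer, 2010), which can be written as a convolution in time (Shimozono, 2021). Nonlinear data at the seaward boundary have been treated by perturbation (Antuono and Brocchini, 2007) and by projection (Rybkin et al., 2021).

Didenkulova et al. (2006) let a sine wave steepen on the shelf and summed the runup of its harmonics, using a short-wave form of the linear matching. They found that the runup grows with the steepness of the front, while the rundown changes little. Didenkulova (2009) considered basins of varying depth. Abdalazeez et al. (2019) found the same growth for a single wave of elevation, partly by numerical solution of the nonlinear equations. These results concern special waveforms. We know of no proof that the effect is general, even with linear matching.

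The goal of this paper is to prove it for arbitrary waveforms in the full nonlinear problem, including the partial reflection at the toe and its interaction with the incident wave. As in the cited papers, the deformation is produced by propagation over the shelf, and we measure it by the distance $X$ travelled. We show that the $X$-derivative of each early extremum of the shoreline level is a positive quadratic functional of the incident wave, up to a small relative error. The error is uniform in the shape and steepness of the wave. We also find the exact time at which this property is lost.

The positivity has the same origin as the pointwise inequality for fractional derivatives of Córdoba and Córdoba (2003). The cubic growth law derived from it is a nonlinear maximum principle of the kind introduced by Constantin and Vicol (2012).

The hodograph solution and the step response of the beach are described in section 2. The deformed wave is matched with the slope in section 3. The runup is analysed in section 4, and the results are summarized in section 5.

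## 2. Mathematical Model and Hodograph Solution

We scale horizontal distances by $L$, vertical distances by $h_0$ and time by $L/\sqrt{gh_0}$. The $x$-axis points onshore and the bottom is $b(x)=\max(x,-1)$, so the toe is at $x=-1$. The total depth $h=c^2$ and the velocity $u$ satisfy

$$h_t+(hu)_x=0,\qquad u_t+B_x=0,\qquad B=b+h+u^2/2. \tag{1}$$

With $p=u+2c-2$, $q=u-2c+2$ and $V_\pm=u\pm c$, these equations become

$$p_t+V_+p_x=-b',\qquad q_t+V_-q_x=-b'. \tag{2}$$

The wave front passes the toe at $t=0$ and reaches the shore at $t=2$. On the slope we use the variables

$$\xi=t+p,\quad \zeta=t+q-4,\quad \lambda=\frac{\xi+\zeta}{2}=t+u-2,\quad \sigma=\frac{\xi-\zeta}{2}=2c. \tag{3}$$

Here $\xi$ is constant on incoming characteristics and $\zeta$ on outgoing ones. In the coordinates $(\lambda,h)$, Eqs. (1) are linear:

$$B_h=u_\lambda,\qquad (hu)_h=B_\lambda. \tag{4}$$

The solution that is regular at the shoreline $\sigma=0$ is (Carrier and Greenspan, 1958)

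$$B=\mathcal C[Y],\qquad hu=\mathcal S[Y],\qquad t=\lambda+2-u,\qquad x=B-h-u^2/2, \tag{5}$$

where $Y(\lambda)$ vanishes for $\lambda\le0$ and

$$\mathcal C[Z]=\frac1\pi\int_0^\pi Z(\lambda+\sigma\cos\vartheta)\,d\vartheta,\qquad \mathcal S[Z]=\frac{\sigma}{2\pi}\int_0^\pi Z(\lambda+\sigma\cos\vartheta)\cos\vartheta\,d\vartheta. \tag{6}$$

It follows that

$$t_\xi,\ t_\zeta=\frac1\pi\int_0^\pi\big[1-Y''(\lambda+\sigma\cos\vartheta)\big](1\pm\cos\vartheta)\sin^2\vartheta\,d\vartheta .$$

Since $x_\xi=V_-t_\xi$ and $x_\zeta=V_+t_\zeta$, the solution is single-valued when $Y''<1$. This is the usual non-breaking condition.

The shoreline has elevation $Y-Y'^2/2$ at time $\lambda+2-Y'$. Its extremes are therefore those of $Y$. At an extremum, $\lambda$ is the time elapsed since the first arrival at the shore.

At the toe $\zeta\approx\xi-4$, so $\zeta<0$ there until the reflection from the shoreline returns. Let $Z$ be smooth and zero for $\lambda\le0$. For $\zeta<0$ the combinations $P=c\,\mathcal C[Z]+\mathcal S[Z]$ and $Q=c\,\mathcal C[Z]-\mathcal S[Z]$ equal

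$$P=\frac1{2\pi}\int_0^\xi Z(\tau)\sqrt{\frac{\tau-\zeta}{\xi-\tau}}\,d\tau,\qquad Q=\frac1{2\pi}\int_0^\xi Z(\tau)\sqrt{\frac{\xi-\tau}{\tau-\zeta}}\,d\tau. \tag{7}$$

We remove the singularity with the Abel transform

$$W(\xi)=\frac1\pi\int_0^\xi\frac{Z(\tau)\,d\tau}{\sqrt{\xi-\tau}},\qquad Z(\tau)=\int_0^\tau\frac{W'(\nu)\,d\nu}{\sqrt{\tau-\nu}}. \tag{8}$$

For a smooth weight $j$, changing the order of integration and integrating by parts gives

$$\frac1\pi\int_0^\xi\frac{Z(\tau)j(\tau)}{\sqrt{\xi-\tau}}\,d\tau=j(\xi)W(\xi)-\int_0^\xi J_\nu W\,d\nu,\qquad J=\frac1\pi\int_0^1\frac{j(\nu+z(\xi-\nu))}{\sqrt{z(1-z)}}\,dz. \tag{9}$$

Hence

$$P=\sqrt c\,W+\int_0^\xi K_1(\xi,\zeta,\nu)W(\nu)\,d\nu,\qquad Q=\int_0^\xi K_2(\xi,\zeta,\nu)W(\nu)\,d\nu, \tag{10}$$

with kernels that are smooth for $\xi,\nu\ge0$ and $\zeta<0$. We write $w$ for the Abel transform of $Y$.

Consider first a linear wave with incident elevation $f$ at the toe. There $c=1$ and $B+hu=2f$, so (7) gives, for times less than 4,

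$$f=k*Y,\qquad k(\rho)=\frac1{4\pi}\sqrt{\frac{4-\rho}{\rho}},\qquad Y=\ell*f',\qquad k*\ell=1. \tag{11}$$

The star denotes convolution on the half-line, and $\ell$ is the response of the shoreline to a unit step. Its shape will decide the sign of the nonlinear effect.

Put $y=\rho/4$, and let $(\tfrac12)_n$ be the rising factorial. Expanding $k$ in powers of $y$ and convolving term by term gives

$$\ell=\sum_{n\ge0}\frac{d_n}{(\frac12)_n}\,y^{n-1/2},\qquad d_0=1,\quad d_n=\sum_{j=1}^na_jd_{n-j},\quad a_j=\frac{(\frac12)_j^2}{(2j-1)\,j!}. \tag{12}$$

The ratio $a_{j+1}/a_j=(4j^2-1)/(4j+4)$ increases with $j$. Thus $a_ja_{n-j}\le a_1a_{n-1}$ for $1\le j<n$, and

$$\sum_{j=1}^{n-1}a_ja_{n-j}\le\frac{n(n-1)}{(2n-1)(2n-3)}\,a_n .$$

The last factor decreases with $n$ and equals $2/5$ for $n=3$ and $12/35$ for $n=4$. Starting from $d_1=a_1$ and $d_2=\frac53a_2$, induction gives

$$a_n\le d_n\le\tfrac53a_n\quad(n\ge1),\qquad d_n\le\tfrac{11}7a_n\quad(n\ge4). \tag{13}$$

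The series therefore converges for $0<\rho<4$, and $\ell$ stays bounded as $\rho\to4$. Its derivative is

$$\ell'=-\mu(\rho)\rho^{-3/2},\qquad \mu=1-\frac y2-\frac{5y^2}8-\frac{23y^3}{48}-\frac{707y^4}{1920}-\dots \tag{14}$$

By (13), for $n\ge1$ the coefficient of $y^n$ in $1-\mu$ lies between 1 and $5/3$ times that in $(1-y)^{-1/2}$. So $\mu$ decreases from 1 to $-\infty$, and $\ell'$ is of exact order $(4-\rho)^{-1/2}$ near $\rho=4$.

Let $T_*$ be the only zero of $\mu$. It is the time at which the step response is lowest. Using the displayed terms and bounding the rest by (13), we find $1-\mu<0.993$ at $y=0.675$ and $1-\mu>1.02$ at $y=0.7$. In the same way we bound $\ell$, and obtain

$$2.7<T_*<2.8,\qquad \ell(2.7)<1.82. \tag{15}$$

Because $\mu$ decreases,

$$\ell'<0,\qquad \ell''\ge\tfrac32\,\mu\,\rho^{-5/2}>0\qquad\text{for }0<\rho<T_*. \tag{16}$$

## 3. Nonlinear Deformation and Matching at the Toe

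The incident wave is a Riemann wave:

$$q=0,\qquad u=f(\theta)\quad\text{on the lines}\quad x+1=\big(1+\tfrac32f(\theta)\big)(t-\theta). \tag{17}$$

Thus $f$ is the velocity that would be recorded at the toe if the shelf continued. The corresponding elevation is $f+f^2/4$. We allow any smooth $f$ that vanishes for $\theta\le0$. At $t=0$ the flow is given by (17) on the shelf and is at rest on the slope. Late parts of the record play no role below, so we take $f$ constant for $\theta\ge6$.

Moving the source seaward by $X$ replaces the incident wave $u(x,t)$ by $u(x+X,t+X)$. This keeps its height and the arrival time of its front, and deforms it further. The shoreline function becomes $Y(\lambda;X)$, and our aim is to find $Y_X$.

Fix $T<4$ and assume $|f'|\le\varepsilon$, where $\varepsilon$ is small enough in terms of $T$. Physically, the surface slope is small compared with the beach slope. We show in section 4 that non-breaking waves of small height satisfy this assumption. The constants $C$, and those implied by $O(\cdot)$, depend only on $T$ unless stated otherwise.

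*Construction of the flow.* Consider the shelf together with the part $\xi\le T$, $\zeta\le\zeta_0=(T-4)/2$ of the slope. Where the latter is disturbed, $4c\ge|\zeta_0|$. We can therefore level off the bottom smoothly nearer the shore without affecting this region. The problem is then strictly hyperbolic, with a non-characteristic interface at the toe.

By the classical theory (Li and Yu, 1985), such a problem with smooth compatible data has a unique solution. It is smooth on each side of the interface and in any parameters. It continues as long as the flow is uniformly subcritical with bounded first derivatives.

The derivatives $p_t,q_t$ are continuous across the toe and satisfy

$$(\partial_t+V_+\partial_x)p_t=\frac{(3p_t+q_t)(p_t+b')}{4V_+},\qquad (\partial_t+V_-\partial_x)q_t=\frac{(p_t+3q_t)(q_t+b')}{4V_-}. \tag{18}$$

Initially they are $O(\varepsilon)$, and by Gronwall's inequality they remain so for $t\le5$. In view of (2), the flow stays within $C\varepsilon$ of rest in the piecewise $C^1$ norm. In particular, $\xi,\zeta$ are coordinates on the chosen part of the slope.

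Define $Y$ by requiring $B=\mathcal C[Y]$ on $\zeta=\zeta_0$. By (9) this is a Volterra equation of the second kind for $w$, with a smooth kernel. Uniqueness for the Goursat problem for (4), with data on $\xi=0$ and $\zeta=\zeta_0$, shows that (5) holds down to the toe. Formula (5) then continues the flow to the shoreline, where it is the physical solution as long as $Y''<1$.

From now on $p(\xi)$ and $q(\xi)$ denote values at the toe. The construction gives

$$|p|+|q|+|w|+|p'|+|q'|+|w'|\le C\varepsilon\qquad(0\le\xi\le T). \tag{19}$$

The incoming characteristic $\xi$ carries the incident velocity $v(\xi)=p(\xi)/2=f(\theta(\xi))$. On the shelf $\partial_xV_+=O(\varepsilon)$, so $d\theta/d\xi=1+O(\varepsilon)$. Thus $v$ is the record $f$ with a slightly distorted time scale.

*Variation of the flow.* Equations (1) define potentials $\Psi$ and $M$ by

$$d\Psi=u\,dx-B\,dt,\qquad dM=h\,dx-hu\,dt .$$

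We normalize them independently of $X$ in still water. For a constant $\kappa$ let $\mathcal D=\partial_X-\kappa\partial_t$, taken at fixed position, and set $\varphi=-\mathcal D\Psi$ and $\psi=-\mathcal DM$. These functions are continuous across the toe.

The identities $\mathcal DB=\mathcal Dh+u\mathcal Du$ and $\mathcal D(hu)=u\mathcal Dh+h\mathcal Du$ read

$$\varphi_t+u\varphi_x+\psi_x=0,\qquad \psi_t+u\psi_x+h\varphi_x=0 .$$

Equivalently,

$$d\psi=\mp c\,d\varphi\quad\text{along}\quad dx/dt=V_\pm. \tag{20}$$

The pair $(B,hu)$, which corresponds to $\partial_t$ alone, also satisfies (20).

On the slope put $\Phi=\mathcal C[\int_0^\lambda Y]$ and $N=\mathcal S[\int_0^\lambda Y]$. Then $d\Phi=B\,d\lambda+u\,dh$ and $dN=B\,dh+hu\,d\lambda$. From (5), up to constants,

$$\Psi=uB-u^3/3-\Phi,\qquad M=hB-h^2/2-N .$$

When $X$ varies at fixed $\lambda,\sigma$, the point moves by $t_X=-u_X$ and $x_X=B_X-uu_X$. After this displacement is subtracted, the nonlinear terms cancel. The $X$-derivatives of $\Psi$ and $M$ at fixed $x,t$ are therefore $-\Phi_X$ and $-N_X$, and

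$$\varphi=\mathcal C[Z],\qquad\psi=\mathcal S[Z],\qquad Z'=Y_X-\kappa Y'. \tag{21}$$

So (10) holds at the toe with $P=c\varphi+\psi$ and $Q=c\varphi-\psi$.

In the incident wave $\partial_X=\partial_x+\partial_t$ and $B=v+\frac34v^2$, whence $\varphi=-v+(1-\kappa)B$. Choose a value $v_*$ and put $1-\kappa=(1+\frac32v_*)^{-1}$. The incident value of $\varphi$ becomes

$$\varphi_{\rm in}=\frac{3}{4+6v_*}\big[(v-v_*)^2-v_*^2\big]. \tag{22}$$

*Passage through the reflected wave.* We connect (22) with the toe by Riemann's method. Let $p_0=p(\xi)$, $c_0=1+p_0/4$ and $c=1+(p-q)/4$. Let $E(p,q;p_0)$ solve the Goursat problem

$$8cE_{pq}=E_p-E_q,\qquad E=c^{-1/2}\ \text{ on }p=p_0\text{ and on }q=0 .$$

This function is smooth in its three arguments near zero. Define $F$ by $F_p=cE_p$ and $F_q=-cE_q$, with $F=cE$ at $(p_0,0)$. Then $F-cE=0$ on $p=p_0$, and $F+cE=2\sqrt{c_0}$ on $q=0$.

On the shelf $(E,F)$ satisfies (20), so the form $F\,d\varphi+E\,d\psi$ is closed. We integrate it around the triangle bounded by the toe, the incoming characteristic $\xi$, and the outgoing characteristic that leaves the toe at $t=0$. On the second side the form vanishes. On the third side the flow is still the incident wave, and the form equals $2\sqrt{c_0}\,d\varphi$. Integration by parts along the toe gives

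$$2\sqrt{c_0}\,\varphi_{\rm in}(\xi)=\frac{P(\xi)}{\sqrt{c(\xi)}}-\int_0^\xi\big(PE_p\,p'-QE_q\,q'\big)\,d\nu. \tag{23}$$

Equations (10) and (23) are exact. They also hold for the pair $(B,hu)$, with $Z=Y$ and $\varphi_{\rm in}=v+\frac34v^2$.

## 4. Runup of a Deformed Wave of Arbitrary Shape

Let $\lambda\le T$ be a stationary point of $Y$. By delaying the whole wave we may assume that $\lambda=T$, so that $Y'(T)=0$.

To find $Y_X(T)$ we must invert (10) and (23) and take a derivative of order $3/2$. The error must be small relative to the result, however steep the wave is. We use norms adapted to this purpose.

*Estimates for the matching equations.* Put $\rho=T-\xi$ and $\omega=(w(\xi)-w(T))/\varepsilon$, so that $|\omega|\le C\rho$. Write a smooth function on $[0,T]$ as $g=g_0+g_1\rho+g_2\omega+\hat g$, with constants $g_i$. Taking infima over all such representations, define

$$\|g\|_e=\inf\Big(\sum|g_i|+\int_0^T\frac{|\hat g|}{\rho^{e}}\,d\xi\Big),\qquad |g|_*=\inf\Big(\sum|g_i|+\sup\frac{|\hat g|}{\rho^{2}}\Big), \tag{24}$$

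where $e=3/2$ or $5/2$. These norms are finite, and we need four of their properties.

(i) We have $\int|g|\le C\|g\|_e$ and $\|g\|_e\le C|g|_*$. Products of $\rho$ and $\omega$ are $O(\rho^2)$, so $\|mg\|_e\le C|m|_*\|g\|_e$. By Taylor's formula at $\xi=T$, a smooth function of quantities bounded in $|\cdot|_*$ is also bounded in $|\cdot|_*$.

(ii) The toe values satisfy

$$|p|_*+|q|_*\le C\varepsilon. \tag{25}$$

To see this, take $Z=Y$ in (10). The left sides $cB\pm hu$ are smooth functions of $p,q$ with linear parts $p$ and $-q$. By (19), the integrals are functions of $(\xi,\zeta)$ with $C^2$ norm $O(\varepsilon)$, and $\zeta=\xi-4c$.

Subtract the equations at $\xi=T$ and expand. We obtain a linear system for $p-p(T)$ and $q-q(T)$ with matrix $\mathrm{diag}(1,-1)+O(\varepsilon)$. Its right side is a combination of $\varepsilon\omega$ and $\varepsilon\rho$ with bounded constant coefficients, plus $O(\varepsilon\rho^2)$. This proves (25).

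(iii) Let $z(\xi)=(\xi,p,q)$, let $K$ be a fixed smooth kernel, and let $|\chi|_*+\sup|\chi'|\le\eta$. Then

$$\Big\|\int_0^\xi K\big(z(\xi),z(\nu)\big)\,g(\nu)\chi'(\nu)\,d\nu\Big\|_e\le C\eta\|g\|_e .$$

Indeed, write $\int_0^\xi=\int_0^T-\int_\xi^T$. The first integral is a smooth function of $z(\xi)$, with derivatives bounded by $C\eta\int|g|$, so (i) and (ii) apply. The second equals $g_0K(z(T),z(T))(\chi(T)-\chi(\xi))$ plus a remainder bounded by

$$C\eta\Big(\rho^2\sum|g_i|+\int_\xi^T|\hat g|\,d\nu\Big).$$

By Fubini's theorem, the integral of this remainder against $\rho^{-e}$ has the required bound.

(iv) If $Z$ and $W$ are related by (8), integration by parts gives Hadamard finite-part integrals:

$$Z(T)=-\tfrac12\,\mathrm{f.p.}\!\int_0^TW\rho^{-3/2}d\rho,\qquad Z'(T)=\tfrac34\,\mathrm{f.p.}\!\int_0^TW\rho^{-5/2}d\rho. \tag{26}$$

These are bounded by $C\|W\|_{3/2}$ and $C\|W\|_{5/2}$, respectively. The only term to check is $\omega$ in the second formula. Its value is $\big(Y'(T)+\frac12w(T)T^{-3/2}\big)/\varepsilon$, which is bounded because $Y'(T)=0$.

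Now substitute (10) into (23). By (ii), $c-1$ and $c_0-1$ are $O(\varepsilon)$ in $|\cdot|_*$. The difference $K_1(\xi,\xi-4c,\nu)-K_1(\xi,\xi-4,\nu)$ is $c-1$ times a smooth kernel. The integral in (23) is covered by (iii) with $\eta=C\varepsilon$. Hence

$$2\varphi_{\rm in}=\mathcal AW+\mathcal EW,\qquad\|\mathcal EW\|_e\le C\varepsilon\|W\|_e, \tag{27}$$

where

$$\mathcal AW=W+\int_0^\xi K_1(\xi,\xi-4,\nu)W\,d\nu=2k*Z .$$

The inverse of $\mathcal A$ is the identity plus a Volterra operator with a smooth kernel, so it is bounded by (iii). For small $\varepsilon$ it follows that

$$\|W-2\mathcal A^{-1}\varphi_{\rm in}\|_e\le C\varepsilon\|\varphi_{\rm in}\|_e .$$

By (11), $2\mathcal A^{-1}\varphi_{\rm in}$ is the Abel transform of $\ell*\varphi_{\rm in}'$. Property (iv) therefore gives

$$Z(T)=(\ell*\varphi_{\rm in}')(T)+O(\varepsilon\|\varphi_{\rm in}\|_{3/2}),\qquad Z'(T)=(\ell*\varphi_{\rm in}'')(T)+O(\varepsilon\|\varphi_{\rm in}\|_{5/2}). \tag{28}$$

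*Growth of the extremes.* In (22) take $v_*=v(\lambda)$, the value on the characteristic that arrives at the extremum. Define $\Delta(\rho)=v_*-v(\lambda-\rho)$ and

$$\mathcal G=\frac34\int_0^T\Delta^2\ell''\,d\rho-\frac34v_*^2\,\ell'(T),\qquad \mathcal N=v_*^2+\int_0^T\Delta^2\rho^{-5/2}d\rho. \tag{29}$$

These quantities are unaffected by the delay of the wave. Also, $\mathcal G$ does not change if $T$ is replaced by $\lambda$.

By (22), $\|\varphi_{\rm in}\|_{5/2}\le C\mathcal N$. By (21), $Z'(T)=Y_X(T)$. We integrate the second formula in (28) twice by parts. There are no boundary terms at $\rho=0$, since $\Delta^2=O(\rho^2)$. The result is

$$|Y_X(\lambda)-\mathcal G|\le C\varepsilon\,\mathcal N. \tag{30}$$

If $T<T_*$, then (16) shows that both terms of $\mathcal G$ are non-negative and that $\mathcal G\ge\mathcal N/C$. The error in (30) is then a small relative error.

The rate can also be bounded in terms of the runup itself. Let $H=\max f-\min f$, which is the wave height up to a factor $1+O(\varepsilon)$. Enlarging $T$ if necessary, assume $2.7\le T<T_*$, and put

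$$I_1=\int_0^T|\Delta|\,\mu\,\rho^{-3/2}d\rho,\qquad I_2=\int_0^T\Delta^2\mu\,\rho^{-5/2}d\rho .$$

Apply the first formula in (28) to $Z=Y$ and integrate by parts. Using (15), we get

$$|Y(\lambda)|\le(1+C\varepsilon)\big(\ell(T)H+I_1\big)\le2H+(1+C\varepsilon)I_1 .$$

For $S>0$ and $|\Delta|\le H$, the expression $|\Delta|\rho^{-3/2}-\Delta^2\rho^{-5/2}/(2S)$ is largest when $|\Delta|=\min(H,S\rho)$. This largest value is positive, and its integral over $\rho>0$ is $\frac83\sqrt{HS}$. Since $0<\mu\le1$, it follows that $I_1\le I_2/(2S)+\frac83\sqrt{HS}$. The choice $S=I_1^2/(16H)$ gives

$$I_2\ge\frac{I_1^3}{24H}. \tag{31}$$

Finally, $\mathcal G\ge\frac98I_2$ by (16). We have proved the main result.

**Theorem 1.** *For every $T<T_*$ there are $\varepsilon_0>0$ and $C$ with the following property. Let the incident wave satisfy $|f'|\le\varepsilon\le\varepsilon_0$. Let $\lambda\le T$ be a stationary point of $Y$, with $v$ not identically zero on $[0,\lambda]$. Then*

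$$Y_X(\lambda)=(1+O(\varepsilon))\,\mathcal G>0,\qquad Y_X(\lambda)\ge(1-C\varepsilon)\,\frac{3\,\big(|Y(\lambda)|-2H\big)_+^3}{64H}. \tag{32}$$

Let $R_+(X)=\max Y$ and $R_-(X)=-\min Y$ be the runup and rundown over $0\le\lambda\le T$. They are Lipschitz functions of $X$. Where they are differentiable, their derivatives equal $\pm Y_X$ at the extremal point. Hence, as long as they are positive and are reached before the end of the interval, *the runup strictly increases with $X$ and the rundown strictly decreases.*

*Non-breaking waves.* The assumption on $f'$ can be replaced by one on the height alone. We say that the wave has not broken up to $\lambda$ if, for $\xi\le\lambda$, the flow is smooth on the shelf and has the form (5) with $Y''<1$ on the slope.

Suppose that this holds, that $Y'(\lambda)=0$ with $\lambda\le T$, and that $|f|\le a$ with $a$ small. Then $|p|\le2a$ at the toe. While $q$ is small, (10) with $Z=Y$ gives

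$$|w|+|q|\le Ca+C\int_0^\xi|w|\,d\nu .$$

By Gronwall's inequality and continuity, $|w|+|q|\le Ca$ on $[0,\lambda]$.

Next we use an interpolation of Landau–Kolmogorov type, with $d=a^{2/5}$. By (8), a smooth average of $Y'$ over an interval of length $d$ is the convolution of $w$ with a kernel of $L^1$ norm $Cd^{-3/2}$. Such an average is therefore $O(d)$.

Since $Y''<1$, comparison with the average on the left of a point bounds $Y'$ above by $Cd$. Comparison with the average on the right bounds it below by $-Cd$. Within distance $d$ of $\lambda$ we use $Y'(\lambda)=0$ in place of the right average. Thus $|Y'|\le Cd$.

The Abel transform $w'$ of $Y'$ is then Hölder continuous with exponent $1/2$ and constant $Cd$. Its mean over an interval of length $d$ is $O(a/d)$. Hence

$$|w'|\le C(d^{3/2}+a/d)\le Ca^{3/5}.$$

Differentiating (10) gives the same bound for $p'$, and so for $p_x$ on the shelf side of the toe.

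Along incoming characteristics on the shelf, (2) implies

$$\frac{d}{dt}\frac{\sqrt c}{p_x}=\frac34\sqrt c$$

wherever $p_x\ne0$. We follow this equation back to the undisturbed incident wave, and then forward to the toe in the wave (17). Both time intervals are bounded, so $|f'|\le Ca^{3/5}$ up to $\theta(\lambda)$. The later part of $f$ does not influence $Y_X(\lambda)$ and can be altered to satisfy the same bound. This proves the following statement.

**Theorem 2.** *For every $T<T_*$ there is $a_0>0$ such that (32) holds, with $\varepsilon=Ca^{3/5}$, for every wave with $|f|\le a\le a_0$ that has not broken up to the stationary point $\lambda\le T$ and is not identically zero up to that point.*

*Later extremes.* The restriction $T<T_*$ is a property of the flow itself. To show this we use (30), which holds for all $T<4$.

Take $f=\varepsilon g$ with a fixed profile $g$; constants may now depend on $g$. By smooth dependence on $\varepsilon$, we have $Y/\varepsilon\to\ell*g'$ in $C^2$ and $v/\varepsilon\to g$ in $C^1$. For small $\varepsilon$ the wave does not break, and a non-degenerate maximum $\lambda_0$ of $\ell*g'$ persists. At this maximum $Y_X=\varepsilon^2(\mathcal G[g]+o(1))$. It remains to find profiles with $\mathcal G[g]<0$.

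Let $g=g_1+G$. Here $g_1$ falls smoothly and monotonically from $0$ to $-1$ over $[0,\delta_1]$. The second term is $G=k*Y_2$, where $Y_2$ is smooth and vanishes for $\lambda\le\lambda_0-2\delta$. Then $\ell*g'=\ell*g_1'+Y_2$.

The term $\ell*g_1'$ is non-positive. As $\delta_1\to0$, it tends to $-\ell$ in $C^2$ away from the origin, and

$$\frac43\mathcal G\to\int_0^{2\delta}\big(G(\lambda_0)-G(\lambda_0-\rho)\big)^2\ell''d\rho-G(\lambda_0)^2\ell'(2\delta)-\big(1-2G(\lambda_0)\big)\ell'(\lambda_0). \tag{33}$$

First let $\lambda_0$ be any point of $(T_*,4)$. Take $Y_2=\delta\chi((\lambda-\lambda_0)/\delta)$, where $\chi$ is supported in $(-1,1)$, $\chi'(0)=\ell'(\lambda_0)$ and $\chi''(0)=-1$. For small $\delta$, the function $Y_2-\ell$ has a non-degenerate maximum at $\lambda_0$. Since $G=O(\delta^{3/2})$ and $G'=O(\delta^{1/2})$, expression (33) tends to $-\ell'(\lambda_0)<0$ as $\delta\to0$.

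For a second example let $4-\delta<\lambda_0<T<4$ and

$$Y_2=\chi(\lambda)\,\big[1-(\lambda-\lambda_0)^2+\ell(\lambda)\big],$$

where now $\chi$ rises from $0$ to $1$ over $[4-2\delta,4-\delta]$. For small $\delta_1$, the maximum near $\lambda_0$ is non-degenerate and is the highest on $[0,T]$.

Since $\ell$ is bounded near 4, we can fix $\delta$ so that $|G|\le1/4$ for all such $\lambda_0$. With constants depending only on $\delta$, we have $|Y_2'|\le C(4-\lambda)^{-1/2}$, and hence $|G'|\le C(1+|\log(4-\lambda)|)$. The first two terms of (33) therefore stay bounded as $\lambda_0\to4$, while the last tends to $-\infty$. The two examples give the following result.

**Theorem 3.** *For every $T\in(T_*,4)$ there are arbitrarily small non-breaking waves for which a maximum of the shoreline level at some $\lambda<T$ decreases with $X$. For some $T<4$ there are such waves for which the highest runup on $[0,T]$, reached inside this interval, decreases with $X$.*

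*Periodic waves.* We finally return to the approximation of Didenkulova et al. (2006). There the wave evolves by $f_X=\frac32ff'$. A harmonic of frequency $\Omega$ is amplified by $2\sqrt{\pi\Omega}$ and advanced in phase by $\pi/4$. This amounts to replacing $\ell$ by its leading term $2\rho^{-1/2}$, for which $\mu\equiv1$, so no time limit arises.

For any smooth periodic profile put $\Delta=f(\lambda)-f(\lambda-\rho)$. One integration by parts gives

$$Y=\int_0^\infty\Delta\,\rho^{-3/2}d\rho,\qquad Y_X-\frac32f\,Y'=\frac98\int_0^\infty\Delta^2\rho^{-5/2}d\rho. \tag{34}$$

Inequality (31) applies with $\mu\equiv1$. In dimensional variables it yields, for almost every $X$ before breaking,

$$\frac{dR_+}{dX}\ge\frac{3R_+^3}{64Hh_0L},\qquad \frac{dR_-}{dX}\le-\frac{3R_-^3}{64Hh_0L}. \tag{35}$$

The constant $3/64$ is optimal in this approximation. A single front of constant slope $S$ has $\Delta=\min(H,S\rho)$ at its top and steepens by $S_X=\frac32S^2$, which gives equality in the first relation.

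For an initially sinusoidal wave with runup $R_0$, the steepness $s$ and its initial value $s_0$ satisfy $1-s_0/s=X/X_b$, where $X_b$ is the breaking distance. Integration of (35) gives

$$\frac{R_+}{R_0}\ge\Big[1-\frac\pi8\Big(1-\frac{s_0}s\Big)\Big]^{-1/2},\qquad \frac{R_-}{R_0}\le\Big[1+\frac\pi8\Big(1-\frac{s_0}s\Big)\Big]^{-1/2}. \tag{36}$$

Thus in this approximation the runup increases strictly with the steepness, and the rundown strictly decreases.

## 5. Conclusion

For the leading waves, the increase of runup by nonlinear steepening does not depend on the waveform or on linear matching at the toe. In the full shallow-water equations, a longer path over the shelf raises every extremum of the shoreline level of a small non-breaking wave, at the rate (32), up to any time short of $T_*L/\sqrt{gh_0}$. For $L=100$ km and $h_0=4$ km this is about 23 minutes after the first arrival. Beyond that time the effect can be reversed. We have not computed the admissible height $a_0$, and the results do not cover bores or the maximum shoreline velocity.
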